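# Watching a drunkard too closely: A study of the fine structure of distributions of variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample variance $V$ of $L$ binomial counts, such as a random walker's nightly numbers of right steps, is usually assigned a gamma distribution. We find its actual distribution, with vanishing error in total variation, whenever $L\ge4$ and the variance $v$ of one count tends to infinity. No relation between $L$ and $v$ is assumed. The answer is the gamma density times an arithmetic factor which does not tend to one. We then find the resolution at which this factor becomes invisible. If $L$ has $\omega$ distinct prime factors, the histogram of $L^2V$ converges to the gamma law for bins much wider than $\sqrt{L/v}+(2+\epsilon)^\omega$. It is asymptotically disjoint from that law for bins much narrower than $\sqrt{L/v}+(2-\epsilon)^\omega$. We apply the results to a textbook problem and discuss their connection with squares in modular arithmetic.

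## I. INTRODUCTION

The random walk is the standard first example in statistical mechanics, and the $\chi^2$ law for a sample variance is among the first formulas of data analysis. Zia and Schmittmann (ZS) [1] brought the two together, prompted by an exercise of Gould and Tobochnik (GT) [2]. A drunkard takes $N$ steps on each of $L$ nights, and each step goes right with probability $p$. The nightly numbers of right steps, $n_1,\dots,n_L$, are independent binomials of variance $v=Np(1-p)$. An observer computes
$$V=\frac1L\sum_i n_i^2-\Big(\frac1L\sum_i n_i\Big)^2 .$$
ZS could not evaluate the exact distribution of $V$. Replacing each binomial by a Gaussian, they found that $LV/v$ has the gamma distribution $\chi^2_{L-1}$. They concluded that the histogram of $V$ over many drunkards approaches this curve.

The exercise itself hints that something is missing. Its two strings of ten counts give $100V=541$ and $100V=4161$. Both numbers leave remainder 1 on division by 20, and only six remainders are possible at all. Indeed, with $S=\sum n_i$ and $T=\sum\binom{n_i}{2}$,
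$$Q\equiv L^2V=2LT+\psi(S),\qquad \psi(s)=s(L-s). \tag{1}$$
So two questions arise. What is the distribution of the integer $Q$? And how narrow can the bins be before the gamma curve fails?

To be precise, let
$$f(m)=\mathbb P(Q=m),\qquad g(m)=\mathbb P\big(m\le Lv\chi^2_{L-1}<m+1\big).$$
For an integer bin width $w\ge1$, the distance between the true and the predicted histograms is
$$D(w)=\frac12\sum_j\Big|\sum_{jw\le m<(j+1)w}\big(f(m)-g(m)\big)\Big|\in[0,1].$$
We determine $f$ up to $o(1)$ in $\ell^1$, and we locate the width at which $D$ drops from 1 to 0.

Earlier work concerns moments [3], continuous parent distributions [4], or the cumulative distribution function [5,6]. In particular, the optimal $O(1/N)$ bound of Götze and Zaitsev [6] implies that $D(w)\to0$ if $L\ge6$ and $p$ are fixed and $N,w\to\infty$. But even a bound $O(1/v)$ that held uniformly in $L$ would only certify bins much wider than $L^{3/2}$. We show that the true threshold is far smaller: for $v\ge L$ it is $L^{o(1)}$. Our treatment of fixed $L$ is an application of the classical circle method. The main novelty is the sharp threshold for growing $L$, in every regime of $v$.

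Section II contains the theorems and their proofs. Section III summarizes them and applies them to the GT problem, and can be read first. Section IV discusses related work in number theory and what remains open.

## II. DISTRIBUTIONS OF RESIDUES AND VARIANCES

All limits are taken along an arbitrary sequence of parameters $(N,L,p,w)$ with $L\ge4$ and $v\to\infty$. Passing to subsequences, we may assume that $L$ is either fixed or tends to infinity. The mean and standard deviation of $S$ are $\mu=LNp$ and $\sigma=\sqrt{Lv}$, so that $L/\sigma=\sqrt{L/v}$.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. The letter $\ell$ denotes a prime, $\omega$ is the number of distinct primes dividing $L$, and $\tau(n)=n^{o(1)}$ is the number of divisors of $n$. The notation $X\ll Y$ means $X=O(Y)$. Four standard facts are used repeatedly.

**(F1)** A binomial variable $X$ of variance $s^2$ is log-concave, and $|\mathbb E\,e(xX)|\le\exp(-8s^2\|x\|^2)$. As $s\to\infty$ it obeys the local central limit theorem, in sup norm and in $\ell^1$, uniformly in $p$.

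**(F2)** If $\kappa\ge0$ has period $q$ and mean $\bar\kappa$, and $h$ is summable, then
$$\Big|\sum\kappa h-\bar\kappa\sum h\Big|\le q\bar\kappa\sum_m|h(m+1)-h(m)|.$$
For $h=g$ the last sum is at most $2g_*$, where $g_*\asymp L^{-3/2}v^{-1}$ is the maximum of the density of $Lv\chi^2_{L-1}$.

**(F3)** An interval of length $x$ contains at most $1+xd^2$ reduced fractions with denominator at most $d$.

**(F4)** Take a planar lattice of covolume $c$ and the box $|y|\le Y$, $|r|\le R$. Use the norm whose unit ball is this box, and put $\rho=YR/c$. By Minkowski's theorem, there is a basis $e_1,e_2$ of norms $\lambda_1\le\lambda_2$, with $e_1$ a shortest vector and $\frac12\le\rho\lambda_1\lambda_2\le1$. By Cramer's rule, each lattice point in the box is $m_1e_1+m_2e_2$ with $|m_i|\le2/\lambda_i$. A translate of the half-size box contains no more lattice points than the box itself.

### A. Statistics of residues

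Let $\nu$ be the distribution of $\psi(S)$ modulo $2L$, viewed also as a periodic function on $\mathbb Z$. By (1), it is the distribution of $Q$ modulo $2L$. The random variable
$$A=2L\,\nu(\psi(S))$$
is the probability of the observed residue, relative to the uniform distribution. It will turn out to be the critical bin width.

**Lemma 1.** *For fixed $0<\epsilon<1$, both*
$$\frac{A}{L/\sigma+(2+\epsilon)^\omega}\qquad\text{and}\qquad\frac{L/\sigma+(2-\epsilon)^\omega}{A}$$
*are bounded in probability.*

*Proof.* If a set $E$ of residues has $\nu$-mass at least $1-\delta$, then
$$\mathbb P(A\le x)\le\delta+x|E|/2L .$$
Apply this first to the image under $\psi$ of the window $|s-\mu|\le B\sigma$, for which $\delta=B^{-2}$ and $|E|\ll B\sigma$. Apply it next to the whole range of $\psi$. Since $\psi(s)\equiv-s^2$ modulo each $\ell\mid L$, this range has density at most $\prod_{\ell\mid L,\,\ell>2}\frac{\ell+1}{2\ell}\ll(2-\epsilon)^{-\omega}$. This proves the claim about the second ratio.

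For the first, unimodality gives $\mathbb P(n\mid S)\le1/n+O(1/\sigma)$. Summing over the prime powers dividing $L$,
$$\mathbb E\log\gcd(2S,L)\ll1+\sum_{\ell\mid L}\frac{\log\ell}{\ell}+\frac{\log L}{\sigma}\ll\log(\omega+2).$$
Fix a large $B$. Call $s$ good if $|s-\mu|\le B\sigma$ and $\gcd(2s,L)\le G\equiv(\omega+2)^B$. Then $S$ is good with probability $1-O(1/B)$. Let $\nu_1\le\nu$ be the contribution of the good values. Point probabilities of $S$ are $O(1/\sigma)$, so $\sum\nu_1^2$ is $O(\sigma^{-2})$ times the number of good pairs $(s,s')$ with $L\mid ab$, where $a=s'-s$ and $b=s'+s$.

We count these pairs, with constants depending on $B$. There are $O(\sigma)$ with $a=0$. Otherwise let $d$ be the reduced denominator of $b/L$. Then $d\mid a$, so each $b$ allows $O(\sigma/d)$ values of $a$.

- Consider $d<L/\sigma$. The fractions $b/L$ lie in an interval of length $O(\sigma/L)$. By (F3), a dyadic range $d\asymp x$ gives $O(\sigma(1/x+x\sigma/L))$ pairs. The total is $O(\sigma)$.
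- Each $d\ge L/\sigma$ allows $O(\sigma d/L)$ values of $b$, hence $O(\sigma^2/L)$ pairs. Also $\gcd(d,L/d)$ divides $a$, $b$ and $L$, so it is at most $G$. Each value of this gcd arises from at most $2^\omega$ divisors $d$.

Hence
$$L\sum\nu_1^2\ll L/\sigma+G2^\omega\ll L/\sigma+(2+\epsilon)^\omega .$$
The residues with $\nu>2\nu_1$ have $\nu$-mass $O(1/B)$. On the others, Markov's inequality bounds the probability that $A>x$ by $8Lx^{-1}\sum\nu_1^2$. ∎

### B. Statistics of variances

We first need a Weyl-type estimate. Split a night's count as $n'+n''$, according to the two halves of the night. Both parts have variance at least $v/3$. Let $\tilde n$ be the difference of two independent copies of $n'$, and put
$$\Psi(\beta)=\max_{1\le d\le\sqrt v}\frac1{d+v\|d\beta\|}\le1 .$$

**Lemma 2.** *For fixed $c>0$ and $\gamma>2$, uniformly in real $\beta,b$ and in $x\ge1$,*
$$\mathbb E\exp(-cv\|\beta\tilde n+b\|^2)\ll\Psi(\beta),\qquad\int_{0\le\beta\le1,\ \Psi(\beta)\le1/x}\Psi^\gamma\,d\beta\ll\frac{x^{2-\gamma}}v .$$

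*Proof.* The variable $\tilde n$ is symmetric and unimodal, with variance at most $v$. Together with (F1), this gives $\mathbb P(\tilde n=u)\ll v^{-1/2}(1+|u|/\sqrt v)^{-3}$.

The points $(u/\sqrt v,\sqrt v(\beta u-k))$, with $u,k\in\mathbb Z$, form a lattice of covolume 1. Its shortest vector in the maximum norm has length $\lambda_1\le1$. This vector has $1\le|u|\le\sqrt v$, so $2\lambda_1\ge1/(\sqrt v\,\Psi)$. By (F4), every unit square contains $O(\sqrt v\,\Psi)$ lattice points. Summing over unit squares gives the first bound.

The set where $\Psi\ge1/y$ has measure at most $2y^2/v$. Summing over dyadic $y\ge x$ gives the second. ∎

For a modulus $q$, let $\mathbf u$ be uniform on $(\mathbb Z/q)^L$, and define the truncated singular series
$$\mathfrak S_q(m)=q\,\mathbb P\big(Q(\mathbf u)\equiv m \bmod q\big).$$

**Theorem 1.** *Let $v\to\infty$.*

*(a) If $L\to\infty$, at any rate, then*
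$$\sum_m\big|f(m)-2L\,\nu(m)\,g(m)\big|\to0 .$$

*(b) If $L\ge4$ is fixed, then*
$$\lim_{j\to\infty}\limsup_{v\to\infty}\sum_m\big|f(m)-\mathfrak S_{j!}(m)\,g(m)\big|=0 .$$

*Proof of (a).* Put $Y_i=n_i-Np$ and $\varphi(\alpha,\beta)=\mathbb E\,e(\alpha Y_1+\beta Y_1^2/2)$. The phase equals $\alpha'n_1+\beta\binom{n_1}2$ plus a constant, where $\alpha'-\alpha$ depends only on $\beta$. So the law of $(S,T)$ is obtained by Fourier inversion of $\varphi^L$ over $|\alpha|,|\beta|\le\frac12$. We need three estimates.

(i) The vector $\big(Y_1/\sqrt v,\ (Y_1^2-v)/(\sqrt2\,v)\big)$ has mean zero, covariance tending to the identity, and bounded third absolute moments. Hence its normalized sums obey the central limit theorem. Also, for some $c>0$,
$$|\varphi|\le\exp\big(-c(v\alpha^2+v^2\beta^2)\big)\quad\text{on}\quad\Omega=\{v\alpha^2+v^2\beta^2\le c\}.$$

(ii) Outside $\Omega$ we have $|\varphi|\le1-c'$ for large $v$, with some $c'>0$. To see this, suppose that $|\varphi|\to1$ along a sequence. By (F1), the phase is then within $o(1)$ of a constant modulo 1 at all but $o(\sqrt v)$ of the integers $n$ with $|n-Np|\le3\sqrt v$. So for any integers $0\le u,u'\le\sqrt v$ there is an $n$ for which $n$, $n+u$, $n+u'$ and $n+u+u'$ are all unexceptional. Taking the second difference gives $\|\beta uu'\|=o(1)$, uniformly.

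Now if $\|xu\|\le\delta<\frac14$ for $u=1,\dots,B$, then $\|x\|\le\delta/B$. Using this twice gives $v\beta\to0$. First differences then give $\sqrt v\,\alpha\to0$, so the point eventually lies in $\Omega$.

(iii) We use the usual symmetrization step for quadratic forms [7]. Applying Cauchy–Schwarz in $n''$, then (F1) and Lemma 2,
$$|\varphi|^2\le\mathbb E\exp(-2v\|\beta\tilde n\|^2)\ll\Psi(\beta).$$
By Parseval's identity, $\int|\varphi|^2d\alpha\ll v^{-1/2}$. Therefore
$$\iint|\varphi|^7\ll v^{-1/2}\int\Psi^{5/2}\ll v^{-3/2}.$$

By (ii) and (iii), the complement of $\Omega$ contributes $O((1-c')^Lv^{-3/2})=o(L^{-1}v^{-3/2})$ to the inversion integral. Dominated convergence on $\Omega$ gives, uniformly,
$$\mathbb P(S=s,T=t)=\frac{\sqrt2}{Lv^{3/2}}\big(\phi(x_1)\phi(x_2)+o(1)\big). \tag{2}$$
Here $\phi$ is the standard normal density, and $x_1,x_2$ are the corresponding values of $\sum Y_i/\sigma$ and $\sum(Y_i^2-v)/(v\sqrt{2L})$.

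The corresponding value of $Q$ is $m=Lv(L+\sqrt{2L}\,x_2-x_1^2)$. For bounded $x_1,x_2$, the local limit theorems for $S$ and for $\chi^2_{L-1}$ show that (2) is asymptotic to $2L\,\mathbb P(S=s)\,g(m)$. By (F2), the latter has total mass $1+o(1)$ on the pairs $(s,m)$ with $m\equiv\psi(s)\bmod 2L$. Since $(x_1,x_2)$ is tight, the two measures differ by $o(1)$ in $\ell^1$. Summing over $s$ proves (a).

*Proof of (b).* Constants may depend on $L$. Write $\hat f(t)=\sum f(m)e(mt)$. We have
$$Q(x+y)=Q(x)+Q(y)+2\sum_iy_i\Big(Lx_i-\sum_kx_k\Big).$$
Symmetrize as in (iii), and use $\sum_{i\ge2}\|z_i-z_1\|^2\le2L\sum_i\|z_i\|^2$. This gives
$$|\hat f(t)|^2\le\mathbb E\exp\Big(-\frac vL\sum_{i\ge2}\|2Lt(\tilde n_i-\tilde n_1)\|^2\Big)\ll\Psi(2Lt)^{L-1},$$
where the last step conditions on $\tilde n_1$ and applies Lemma 2.

Let $q=j!$ and $x=j/2L$, with $j\ge 2L$. If $\Psi(2Lt)>1/x$, then $t$ is within $x/v$ of some $a/q$. Fix $x'\ge x$, and let $\mathfrak M$ be the union of the arcs $|t-a/q|\le x'/v$. Since $L-1\ge3$, Lemma 2 shows that the integral of $|\hat f|^2$ off $\mathfrak M$ is $O(1/xv)$.

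The transform of $f_q=\mathfrak S_q\,g$ is
$$\hat f_q(t)=\sum_{a\bmod q}\mathbb E\,e(aQ(\mathbf u)/q)\ \hat g(t-a/q).$$
Partial summation gives $\hat g(t)\ll(1+v\|t\|)^{-1}$. So the integral of $|\hat f_q|^2$ off $\mathfrak M$ is $O_q(1/x'v)$.

By (F1), $n_i\bmod q$ is asymptotically uniform and independent of $Y_i/\sqrt v$. Thus at $t=a/q+\xi/v$, both $\hat f$ and $\hat f_q$ tend to $\mathbb E\,e(aQ(\mathbf u)/q)\,\mathbb E\,e(\xi L\chi^2_{L-1})$. Using Parseval's identity and letting $x'\to\infty$, we obtain
$$\limsup\ v\sum|f-f_q|^2\ll1/j .$$
By Cauchy–Schwarz, the range $m\le Bv$ contributes $O(\sqrt{B/j})+o(1)$ to $\sum|f-f_q|$. By Markov's inequality and (F2), the rest contributes $O(1/B)+o(1)$. Take $B=\sqrt j$. ∎

### C. Statistics of products

To decide which bins hide the factor $\nu$, we must count products that fall close to multiples of $L$. The divisor bound does this with a loss of $L^{o(1)}$, which would spoil the sharp threshold. We remove the loss by moving a prime from one factor to the other, a device adapted from Heath-Brown [8].

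Assume $L^{1/2}\le\sigma\le L^{9/10}$. For positive reals $H,U,R$ with $HU\le\sigma^2$ and $R\le L/\sigma$, let $\mathcal N(H,U,R)$ count the pairs of positive integers $h\le H$, $u\le U$ such that
$$hu=kL+r,\qquad k\ge1,\quad0<|r|\le R .$$
Measure the distortion from the reference box $(\sigma,\sigma,L/\sigma)$ by
$$t=\max\{H/\sigma,\ \sigma/H,\ U/\sigma,\ \sigma/U,\ L/(\sigma R)\}.$$

**Lemma 3.** *For all large $L$, we have $\mathcal N(H,U,R)\ll t^{1/10}\,HUR/L$, with an absolute constant.*

We use the upper bound sieve [9, Theorem 2.2]. From an interval of length $x\ge1$, remove one residue class modulo each prime in a set of primes not exceeding $x$. Then $O(x\prod(1-1/\ell))$ integers remain.

*Proof.* Write $\mathcal E=HUR/L$. For given $L$ and $\sigma$, let $K$ be the supremum of $\mathcal N/(t^{1/10}\mathcal E)$ over all admissible boxes. Since $k\le2HU/L$, the divisor bound gives $\mathcal N\le L^{o(1)}\mathcal E$. So $K$ is finite, and the ratio is $O(1)$ when $t\ge L^{1/1000}$.

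Suppose then that $t<L^{1/1000}$. Put $P_0=Ct^4$ and $z=L^{1/50}$, where $C$ is a large constant. For large $L$ we have $P_0\le z$ and $R\ge z^2$.

*Products with no prime factor in $(P_0,z]$.* Such a product $n=hu\le z^{100}$ has at most 100 prime factors above $z$. Its remaining part can be split greedily into at most 101 factors, each at most $z^2$ (cf. [10]). Hence $\tau(n)\le2^{100}\tau(d)^{101}$ for some divisor $d\le z^2$ of $n$ whose prime factors are all at most $P_0$. A given $d$ divides $kL+r$ for $O(\mathcal E/d)$ pairs $(k,r)$. Summing over $d$ with an Euler product, these products contribute
$$\ll\mathcal E(\log P_0)^{O(1)}. \tag{3}$$

*The other products.* Let $\ell$ be the least prime factor of $hu$ above $P_0$. Then $P<\ell\le2P$ for some $P=2^iP_0<z$. By symmetry we may assume that $\ell\mid h$. Put
$$x=h/\ell\le H/P,\qquad y=\ell u\le Y\equiv2PU .$$
Neither $x$ nor $y$ has a prime factor in $(P_0,P]$. The pair $(x,y)$ determines $\ell$, and hence $(h,u)$.

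For fixed $x$, the point $(y,r)$ lies in the lattice
$$\Lambda_x=\{(y,r)\in\mathbb Z^2:\ r\equiv xy\bmod L\},$$
of covolume $L$, and in the box $|y|\le Y$, $|r|\le R$. Apply (F4), with
$$\rho=YR/L\ge2P/t^2\ge P^{1/2}.$$
In particular $\lambda_1\le P^{-1/4}$. Write $e_i=(y_i,r_i)$. Every integer occurs as a first coordinate in $\Lambda_x$, so $\gcd(y_1,y_2)=1$. Since $|r_1|\le R<L$, we may take $y_1\ge1$, and then $xy_1=k_1L+r_1$ with $k_1\ge0$.

If $k_1=0$ or $r_1=0$, the multiples of $e_1$ are not counted. A counted point then exists only if $\lambda_2\le2$, in which case the box contains $O(\rho)$ points. We divide the values of $x$ into three classes.

*Class 1: $\lambda_2\le P^{-1/10}$, or $k_1=0$.* We sieve $y=m_1y_1+m_2y_2$ by the primes in $(P_0,P^{1/10}]$. A prime dividing $y_1$ excludes one class of $m_2$. Any other prime excludes one class of $m_1$ for each $m_2$.

The range of $m_1$ has length at least $P^{1/4}$. If $\lambda_2\le P^{-1/10}$, the range of $m_2$ is also long enough for the sieve. If $k_1=0$, primitivity of $e_1$ forces $y_1=1$, so $m_2$ is not sieved at all. In both cases $O(\rho\log P_0/\log P)$ points remain.

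Since $H/P\ge P$, the sieve also leaves $O((H/P)\log P_0/\log P)$ values of $x$. As $\rho H/P=2\mathcal E$, the sum over $P$ is
$$\ll\mathcal E\sum_{i\ge0}\Big(\frac{\log P_0}{\log(2^iP_0)}\Big)^2\ll\mathcal E\log P_0 . \tag{4}$$

*Class 2: $r_1=0$.* Here $xy_1\le2HU$ is a multiple of $L$, so there are at most $HUL^{-1+o(1)}$ values of $x$. They contribute at most $\mathcal E\,PUL^{-1+o(1)}$. Since $PU\le L^{0.93}$, the sum over $P$ is $O(\mathcal E)$.

*Class 3: all other $x$.* Now $k_1\ge1$, $r_1\ne0$ and $\lambda_2>P^{-1/10}$. Hence $\lambda_1\le P^{1/10}/\rho\le P^{-2/5}$. If $\lambda/2<\lambda_1\le\lambda$, the box contains $O(P^{1/10}/\lambda)$ points.

Moreover, $(x,y_1)$ is then counted by $\mathcal N(H/P,\lambda Y,\lambda R)$. This box is admissible, because $\lambda\le P^{-2/5}\le\frac12$, and its distortion is at most $2tP/\lambda$. So the number of such $x$ is at most $2K(2tP/\lambda)^{1/10}\lambda^2\mathcal E$. Summing over dyadic $\lambda\le P^{-2/5}$ and then over $P$, we get
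$$\ll Kt^{1/10}\mathcal E\sum_PP^{1/5}P^{-9/25}\ll C^{-4/25}Kt^{1/10}\mathcal E . \tag{5}$$

The bounds (3) and (4) are $O_C(t^{1/10}\mathcal E)$, and the implied constant in (5) does not depend on $C$. For $C$ large enough we obtain $K\le O(1)+K/2$. Hence $K\ll1$. ∎

### D. Statistics of bins

We now show that a blur much narrower than one bin makes the residue uniform.

**Proposition 4.** *Let $L\to\infty$ and $A/w\to0$ in probability. Along a subsequence there are integer random variables $Z$, independent of the data, with $|Z|\le2L$ and $Z/w\to0$ in probability, such that the total variation distance from $\psi(S)+Z\bmod2L$ to the uniform law tends to zero.*

Put $q=2L$. Note that $w\to\infty$, by Lemma 1. We treat two regimes.

*Proof for $\sigma\ge L^{9/10}$.* By Lemma 1, $A/L^{1/8}\to0$ in probability. So we can choose an integer $w'\le L^{1/8}$ with $w'=o(w)$ and $A/w'\to0$ in probability. Let $Z$ be uniform on $\{0,\dots,w'-1\}$.

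Let $\nu_1$ be the restriction of $\nu$ to the residues with $q\nu\le\eta w'$. Here $\eta\to0$ so slowly that $\nu_1$ has mass $1-o(1)$. Let $\nu_2$ be the convolution of $\nu_1$ with the law of $Z$. With $\Delta(r)=\max(0,1-|r|/w')/w'$ and $S'$ an independent copy of $S$,
$$q\sum\nu_2^2\le\eta+q\sum_{r\ne0}\Delta(r)\,\mathbb P\big(\psi(S)-\psi(S')\equiv r\bmod q\big). \tag{6}$$
It suffices to bound this by $1+o(1)$. For then $q\sum(\nu_2-1/q)^2\to0$, and Cauchy–Schwarz finishes the proof.

The probability in (6) equals
$$\frac1{q^2}\sum_{j,j'\bmod q}\mathbb E\,e(jS/q)\,\mathbb E\,e(j'S/q)\,\Sigma(j,j'),\qquad\Sigma(j,j')=\sum_{\substack{s,s'\bmod q\\ \psi(s)-\psi(s')\equiv r}}e\Big(-\frac{js+j's'}q\Big).$$
We use the identity $\psi(s)-\psi(s')=ab$, where $a=s'-s$ and $b=s+s'-L$.

The term $j=j'=0$ corresponds to uniform $s$ and $s'$. For fixed $a$, the product $a(2s+a-L)$ is uniform on a coset of $d\mathbb Z$, where $d=\gcd(2a,q)$. Since $d$ divides $2a(a-L)$, this coset is $d\mathbb Z$ or $d/2+d\mathbb Z$. The function $\Delta$ is even, and it is nonincreasing and convex on $[0,\infty)$. So in both cases $d\sum\Delta(r)\le\int\Delta=1$, the sum running over the nonzero members of the coset. This term therefore contributes at most 1 to (6).

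For the other terms, we detect a congruence with additive characters to obtain
$$\sum_{\substack{a,b\bmod c\\ab\equiv r_1}}e\Big(\frac{j_1a+j_2b}c\Big)=\sum_{d\mid\gcd(j_1,j_2,c)}d\ \mathrm{Kl}\Big(r_1,\frac{j_1j_2}{d^2};\frac cd\Big). \tag{7}$$
Here $\mathrm{Kl}$ is the Kloosterman sum, which satisfies Weil's bound $|\mathrm{Kl}(m,n;c)|\le\tau(c)\big(c\gcd(m,n,c)\big)^{1/2}$ [11]. Thus (7) is at most
$$\tau(c)^2\big(c\,\gcd(r_1,c)\gcd(j_1,j_2,c)\big)^{1/2}$$
in modulus.

The pairs $(a,b)$ modulo $2q$ with $a+b\equiv L\bmod2$ cover each $(s,s')$ modulo $q$ exactly twice. After detecting the parity, $\Sigma(j,j')$ becomes a combination of four sums (7), with bounded coefficients. They have $c=2q$ and $r_1\in\{r,r+q\}$, and $(j_1,j_2)$ is $(j-j',-j-j')$ or its shift by $(q,q)$. Consequently, for $r\ne0$ and $(j,j')\ne(0,0)$ with $|j|,|j'|\le L$,
$$|\Sigma(j,j')|\le L^{1/2+o(1)}\,|r|^{1/2}\max(|j|,|j'|)^{1/2}.$$
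By (F1), $|\mathbb E\,e(jS/q)|\le\exp(-2j^2\sigma^2/L^2)$. So these terms contribute to (6) at most
$$L^{-1/2+o(1)}\,w'^{1/2}\,(1+L/\sigma)^{5/2}\le L^{-3/16+o(1)}. \qquad ∎$$

*Proof for $\sigma<L^{9/10}$.* By Lemma 1, $L/w=o(\sigma)$. Choose an integer $H\ge1$ with $L/w=o(H)$ and $H=o(\sigma)$. Let $Z\in(-L,L]$ have the Fejér distribution
$$\mathbb P(Z=z)=\frac1q\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(hz/q)\ll\frac q{Hz^2}.$$
Then $Z/w\to0$ in probability.

We next cut out one troublesome point. Put $\delta=\sigma/L\le L^{-1/10}$ and $\beta(s)=\frac12-s/L$. Let $s_*$ be the real number nearest to $\mu$ at which $\beta$ is a fraction with denominator at most $\log L$. All other such numbers are at least $L/(2\log^2L)$ from $\mu$, which is much larger than $\sigma$. Along a subsequence, $(s_*-\mu)/\sigma$ has a limit in $[-\infty,\infty]$.

Given $\epsilon>0$, choose a smooth $F\ge0$ within $\epsilon$ of $\phi$ in $L^1$. We require it to be supported on at most two bounded intervals, and to vanish near this limit. By (F1), the weight $W(s)=\sigma^{-1}F((s-\mu)/\sigma)$ is within $\epsilon+o(1)$ of the law of $S$ in $\ell^1$. By Cauchy–Schwarz and Parseval's identity, it suffices to prove, for each fixed $F$, that
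$$\sum_{1\le h\le H}|\theta(h)|^2\to0,\qquad\theta(h)=\sum_sW(s)\,e\big(h\psi(s)/2L\big). \tag{8}$$
Constants may now depend on $F$. For some fixed $\eta>0$, the $\eta\delta$-neighborhood $J$ of $\beta(\operatorname{supp}W)$ contains no fraction with denominator at most $\log L$. It lies in an interval of length $O(\delta)$.

*Low frequencies, $h\le1/\delta$.* The phase in $\theta(h)$ has first derivative $h\beta(s)$ and second derivative $-h/L$. We use the two standard derivative tests [12, Theorems 2.1 and 2.2]. Over an interval of length $x$, the sum $\sum e(\Phi(s))$ is $O(1/\lambda)$ if $\Phi'$ is monotone and $\|\Phi'\|\ge\lambda$. It is $O(x\lambda^{1/2}+\lambda^{-1/2})$ if $|\Phi''|=\lambda$.

By partial summation, the second test always gives $|\theta(h)|^2\ll1/(hv)$. If $J$ contains no fraction $j/h$, then $\|h\beta(s)\|\ge\eta h\delta$ on the support, and the first test gives $|\theta(h)|^2\ll1/(hv)^2$. Grouping the remaining $h$ by the reduced form of $j/h$,
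$$\sum_{h\le1/\delta}|\theta(h)|^2\ll\frac1{v^2}+\frac1v\sum_{\substack{j/d\in J\text{ reduced}\\ \log L<d\le1/\delta}}\frac{\log(2/d\delta)}d .$$
By (F3), a dyadic range $d\asymp x$ contributes $O\big((1/x+x\delta)\log(2/x\delta)\big)$ to the last sum. The total over $\log L\le x\le1/\delta$ is $O(1)$. So the low frequencies contribute $O(1/v)$.

*High frequencies, $1/\delta<h\le H$.* Expanding the square and summing by parts twice,
$$|\theta(h)|^2\le\sum_u\Big|\sum_sW(s)W(s+u)\,e(hus/L)\Big|\ll\frac1\sigma\sum_{|u|\ll\sigma}\big(1+\sigma\|hu/L\|\big)^{-2}.$$
By the last statement of (F4), this is $O(1/\sigma)$ times the number of points $(u,r)\in\Lambda_h$ with $|u|\le\sigma$ and $|r|\le L/\sigma$.

Apart from the origin, and up to sign, such a point has $u\ge1$ and $hu=kL+r$. Here $k\ge1$, because $h>L/\sigma$. Over all $h\le H$, at most $H\sigma L^{-1+o(1)}$ of these points have $r=0$. The others are counted by $\mathcal N(H,\sigma,L/\sigma)$. Lemma 3, with $t=\sigma/H$, now gives
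$$\sum_{1/\delta<h\le H}|\theta(h)|^2\ll\frac H\sigma+HL^{-1+o(1)}+\Big(\frac H\sigma\Big)^{9/10}\to0 .$$
This proves (8). ∎

We arrive at the main result.

**Theorem 2.** *Let $v\to\infty$, with $L\ge4$, $p$ and $w$ varying arbitrarily.*

*(a) If $A/w\to0$ in probability, then $D(w)\to0$.*

*(b) If $A/w\to\infty$ in probability, then $D(w)\to1$.*

*(c) If $L$ is fixed, then $D(w)\to0$ if and only if $w\to\infty$.*

*Proof.* (a) By Lemma 1, $w\to\infty$. Let $\kappa\ge0$ have period $q$ and mean 1, with $qg_*\to0$. Let $Z$ be an integer variable independent of the data, with $|Z|\le q$ and $Z/w\to0$ in probability. Put
$$\eta=\sum_m|f-\kappa g|+\frac1q\sum_{m\bmod q}\big|\mathbb E\,\kappa(m-Z)-1\big| .$$
By (F2), $\sum_m\kappa(m-z)|g(m-z)-g(m)|\ll qg_*$ for $|z|\le q$. A second use of (F2) shows that the law of $Q+Z$ is within $\eta+o(1)$ of $g$ in $\ell^1$.

Fix $c>0$. The variables $Q$ and $Q+Z$ lie in the same bin unless $|Z|>cw$ or $Q+Z$ is within $\min(cw,q)$ of a bin edge. Each residue class modulo $w$ has $g$-mass at most $1/w+2g_*$. So the points this close to an edge have $g$-mass $O(c)+o(1)$. Since $c$ is arbitrary, $D(w)\le2\eta+o(1)$.

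If $L\to\infty$, take $\kappa=2L\nu$. Then $\eta\to0$ by Theorem 1(a) and Proposition 4. If $L$ is fixed, take $\kappa=\mathfrak S_q$ with $q=j!$, and $Z$ uniform on $\{0,\dots,q-1\}$. Then use Theorem 1(b) and let $j\to\infty$.

(b) Choose $\eta\to0$ with $\mathbb P(A\ge w/\eta)\to1$. At most $2L\eta/w$ residues have $2L\nu\ge w/\eta$, and $Q$ belongs to one of them with probability tending to 1. The bins that meet these residues lie in a set of period $2L$ and density at most $2\eta$. By (F2), this set has $g$-mass $o(1)$.

(c) Sufficiency follows from (a), since $A\le2L$. For necessity, we may take $w$ constant. Choose a prime $\ell>4Lw$, and write $Q=wI+r$ with $0\le r<w$. If $D(w)\to0$, then $I$ becomes uniform modulo $\ell$, so $\mathbb E\,e(wI/\ell)\to0$.

However, the counts become uniform modulo $w\ell$. By the Chinese remainder theorem, $Q\bmod\ell$ and $r$ become independent. So this expectation tends to the product of two factors. The first is a normalized Gauss sum of modulus $\ell^{-(L-1)/2}$. The second is $\lim\mathbb E\,e(-r/\ell)$, which has positive real part. The product is nonzero, a contradiction. ∎

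## III. SUMMARY AND APPLICATION TO THE GOULD–TOBOCHNIK PROBLEM

Let $v=Np(1-p)\to\infty$, the condition under which the Gaussian replacement of ZS is valid for one night. For $L\to\infty$, Theorem 1 replaces their gamma law $g$ by
$$\mathbb P(L^2V=m)\ \simeq\ g(m)\times2L\ \mathbb P\big(S(L-S)\equiv m\bmod2L\big),$$
where $S$ is a single binomial count of $LN$ steps. The total error, summed over $m$, tends to zero. For fixed $L\ge4$, the extra factor is a singular series.

Combining Theorem 2 with Lemma 1, we have for every fixed $0<\epsilon<1$ and all $L\ge4$
$$\boxed{\ \begin{aligned}D(w)&\to0&&\text{if}\quad \frac{w}{\sqrt{L/v}+(2+\epsilon)^{\omega}}\to\infty,\\[4pt] D(w)&\to1&&\text{if}\quad \frac{w}{\sqrt{L/v}+(2-\epsilon)^{\omega}}\to0 .\end{aligned}\ }$$
The two scales agree up to constants if $\omega$ is bounded, or if $v\le L^{1-c}$ for some fixed $c>0$. In these cases the critical bin width for $V$ itself is
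$$\Delta V\asymp L^{-2}+L^{-3/2}v^{-1/2}.$$

In the GT problem, $L=10$. The integer $100V$ can only be congruent to $0,1,4,5,9$ or $16$ modulo 20. As $N\to\infty$, these residues have probabilities $0.1,\,0.2,\,0.2,\,0.1,\,0.2$ and $0.2$. Hence $\liminf D(1)\ge0.7$: the gamma law puts at least 70% of its mass on impossible values. ZS used bins of width $0.4$ in $V$, that is, $w=40$. Each bin covers two whole periods of the congruence, so their histogram could not reveal it.

Suppose now that the observer watches for many more nights.

- If $L=10^k$ with $k\to\infty$ and $v/L\to0$, then $D(1)\to1$. The gamma curve appears once the bins are much wider than $\sqrt{L/v}$. No extra logarithm is needed.
- If $L\to\infty$ through primes and $v/L\to\infty$, then $S$ becomes uniform modulo $L$. The arithmetic factor is close to 4 on a quarter of the integers and vanishes on the rest, so $D(1)\to3/4$. Any $w\to\infty$ restores the gamma law.
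- If $L\to\infty$ through the products of the first $\omega$ primes and $v\ge L$, the critical width is $(2+o(1))^\omega=\exp\big((\log2+o(1))\log L/\log\log L\big)$. Taking more steps per night does not reduce this scale.

The restriction $L\ge4$ cannot be dropped. For $L=2$, $Q$ is a perfect square. For $L=3$, it has the form $2(a^2+ab+b^2)$. Both sets of integers have density zero, the second by the Landau–Bernays theorem. So in these cases $D(w)\to1$ even for some $w\to\infty$.

Finally, everything above is uniform in $p$. Letting $N\to\infty$ first, with $Np$ fixed, shows that the same results hold for Poisson counts of mean $v\to\infty$.

## IV. CONCLUDING REMARKS

The gamma law for the variance is a statement about sufficiently wide bins, and we have determined how wide they must be. Theorem 2 shows that the only obstruction is the weight of individual residues, measured by $A$. Failures of local limit theorems for polynomial statistics have been found in other settings, notably for counts of arithmetic progressions and of subgraphs [13,14]. Here the failure can be described completely, together with the scale at which it disappears.

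Proposition 4 can also be read as a statement about a quadratic sequence modulo $2L$. It gives equidistribution just above the scale set by the atoms, for every modulus, and for a window of any position and any length much larger than $\sqrt L$.

For the complete set of squares, the scale $2^\omega$ is known from Kurlberg and Rudnick [15], and Aryan [16] studied the variance in short intervals. For incomplete sequences, the link with divisor problems and modular hyperbolas appears in the work of Heath-Brown [8] and Truelsen [17]. Heath-Brown obtained the pair correlation of $\alpha n^2$ in long windows for Diophantine $\alpha$, and a recent preprint [18] treats the scale of the mean spacing using similar lattices. Our coefficient $1/2L$ varies with the window and is very close to zero. This is why the terms with $k=0$ or $r=0$, and the point $s_*$, need separate treatment.

Two questions remain open. Our theorems are asymptotic and give no numerical error bound at, say, $N=20$. Also, when $L\to\infty$ and $w$ is comparable to $A$, we have not determined the limiting value of $D(w)$ in general. That would require the local statistics of squares from a short window.
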